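# Vertex deletion to comparability, permutation and AT-free graphs is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to decide in time $2^{O(k\log k)}n^{O(1)}$ whether deleting at most $k$ vertices turns a given graph into a comparability graph. The same holds for cocomparability graphs, permutation graphs and AT-free graphs. Whether these problems are fixed-parameter tractable was open. The proof extends the junction-and-segment method that Cao and Marx introduced for chordal editing.

## 1. Introduction

A *comparability graph* is a graph with a transitive orientation, and a *cocomparability graph* is the complement of one. The *permutation graphs* are the graphs that are both [17]. An *asteroidal triple* (AT) consists of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the neighbourhood of the third.

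For a class $\mathcal C$, the vertex deletion problem asks whether a graph can be brought into $\mathcal C$ by deleting at most $k$ vertices.

**Previous results.** The problem is fixed-parameter tractable (FPT) for classes with finitely many forbidden induced subgraphs [3], and for bipartite [18], chordal [5] and interval graphs [4, 6]. It is W[2]-hard for perfect and for weakly chordal graphs [12].

Bożyk, Derbisz, Krawczyk, Novotná and Okrasa [1] state the cases of comparability, cocomparability and permutation graphs as open; see also [16]. As a first step, they gave an $O(9^kn^9)$ algorithm for *bipartite* permutation graphs. Other progress uses larger parameters:

- Depian et al. [7] showed in 2026 that cocomparability deletion is FPT in $k$ plus the vertex integrity, and in the neighbourhood diversity.
- Jansen and de Kroon [13] gave a polynomial kernel for AT-free deletion parameterized by the vertex cover number.

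To our knowledge, no FPT algorithm in $k$ alone was known for any of the four classes.

**Theorem 1.** Let $\mathcal C$ be the class of comparability, cocomparability, permutation or AT-free graphs. Given an $n$-vertex graph $G$, positive integer vertex weights $w$ and an integer $k$, one can deterministically find a minimum-weight set $X$ with $G-X\in\mathcal C$, or report that every such set has weight more than $k$, in time $2^{O(k\log k)}n^{O(1)}$.

A poset has dimension at most two exactly when its incomparability graph is a comparability graph [8]. This gives the following.

**Corollary 2.** Deleting at most $k$ elements of a poset to reach dimension at most two is FPT.

We find constant-size obstructions by brute force, so the polynomial factor has large degree.

**Method.** Cao and Marx [5] divide a shortest hole into few well-behaved *segments*, delimited by *junctions*. A solution either acts near a junction or cuts a segment, and in the second case its cut can be exchanged for a canonical one. Section 3 proves a version of this principle that needs neither a modulator nor a clique tree, and uses it to destroy asteroidal triples.

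The remaining obstructions involve parity. Sections 4–6 handle them by a similar exchange, in which the canonical cut is replaced by a set that balances a signed graph. Our use of modules and long asteroidal witnesses follows [6]. The signed graph is inspired by Gallai's knotting graph [9].

## 2. Preliminaries

A vertex *misses* the other vertices not adjacent to it. A vertex $x\notin S$ *splits* $S$ if it has both a neighbour and a non-neighbour in $S$. A *module* is a set that no vertex splits. A graph $G$ is *prime* if it has no module $Y$ with $1<|Y|<|V(G)|$.

The terms *co-connected* and *co-component* refer to the complement $\overline G$. An *antipath* is the vertex set of an induced path of $\overline G$, possibly a single vertex. A *hole* is an induced cycle on at least five vertices. A *geodesic* is a shortest path between its ends.

An *obstruction* is a graph outside $\mathcal C$ whose proper induced subgraphs all lie in $\mathcal C$. A *solution* is a set $X$ with $G-X\in\mathcal C$. A set $Z$ is a *branching set* if, whenever a solution of weight at most $k$ exists, some minimum-weight solution meets $Z$. In asymptotic bounds we assume $k\ge1$.

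Two oriented edges $va,vb$ are *alike at $v$* if both leave $v$ or both enter $v$. An orientation is *proper* if the two edges of every induced path $avb$ are alike at $v$. It follows that all edges between $v$ and a co-connected subset of $N(v)$ are alike at $v$.

Relate two edges if they form an induced path. The classes of the generated equivalence relation are the *colour classes*. The *span* of a class is the set of ends of its edges.

We use the following known facts.

**(F1)** [9, 10] Transitive orientations are proper, and a graph with a proper orientation is a comparability graph. On each colour class, two proper orientations are equal or opposite.

**(F2)** [9] The span of the class of an edge $uv$ is the smallest module containing $u$ and $v$. If $u$ and $v$ lie in different co-components, it is the union of these two co-components. Distinct classes have distinct spans. Each span can be partitioned into modules, its *parts*, so that the class consists exactly of the edges between different parts.

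**(F3)** The four classes are hereditary, recognizable in polynomial time, and closed under substituting a graph for a vertex. Hence obstructions are prime. If $Y$ is a module of a comparability graph, some transitive orientation makes all edges between $v$ and $Y$ alike at $v$, for every $v\notin Y$. Cocomparability graphs are AT-free.

To describe the obstructions, take an induced path $q_0q_1\dots q_{m+1}$ with $m\ge5$, called the *spine*. Add one or two *centres*, each adjacent to all of $q_1,\dots,q_m$. A single centre misses both ends of the spine. If there are two centres, one is adjacent to $q_0$ and misses $q_{m+1}$, and the other is adjacent to $q_{m+1}$ and misses $q_0$.

- This graph is a *fan* if it has two adjacent centres and $m$ is odd, or if it has one centre or two nonadjacent centres and $m$ is even.
- For any $m$, adding a vertex adjacent exactly to the centres gives a *dagger*. The added vertex is its *tip*.

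Daggers, and holes on at least six vertices, contain ATs.

**(F4)** With finitely many exceptions, every minimal graph containing an AT is a hole or a dagger (Köhler [14]). With finitely many exceptions, every minimal non-comparability graph is an odd hole, a fan, or the complement of a hole or dagger (Gallai [9]).

Fix a constant $n_0\ge500$ larger than the orders of all exceptions. An obstruction is *small* if it has at most $n_0$ vertices. For each of the four classes, every other obstruction is a hole, a fan, a dagger, or the complement of one of these.

## 3. Segments and asteroidal triples

In this section $\mathcal C$ is the class of AT-free, cocomparability or permutation graphs, and $G$ contains no small obstruction.

**Lemma 3 (segment lemma).** Suppose we are given sets $M,Z_0\subseteq V(G)$ and a geodesic $P=p_0\dots p_\ell$ of $G[M]$ such that:

(a) no vertex outside $M$ splits $T=M\cap N[\{p_5,\dots,p_{\ell-5}\}]$;

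(b) every solution of weight at most $k$ that avoids $Z_0$ meets every $p_0$–$p_\ell$ path of $G[M]$.

Then a branching set of size $|Z_0|+O(k^2)$ can be found in polynomial time.

*Proof.* If $\ell\le10$, take $Z_0\cup V(P)$. Assume $\ell>10$.

*Layers.* Let $L_i$ be the set of vertices of $M\cap N[P]$ at distance $i$ from $p_0$ in $G[M]$, and let $L(i,j)=L_i\cup\dots\cup L_j$. Let $A$ be the set of vertices outside $M$ that are complete to $T$.

Let $u\in L_i$ with $6\le i\le\ell-6$. Its neighbours on $P$ lie among $p_{i-1},p_i,p_{i+1}$, so $u\in T$. If $u$ had a neighbour $u'\in M\setminus N[P]$, then $\{u',p_{i-3},p_{i+3}\}$ would be an AT of a nine-vertex subgraph. Therefore
$$A\subseteq N(u)\subseteq A\cup L(i-1,i+1).\tag{1}$$

*Junctions and segments.* The first junction is $5$. After a junction $s<\ell-5$, the next one is the least $t$ with $s<t\le\ell-6$ and $G[L(s+1,t)]\notin\mathcal C$, or $\ell-5$ if there is no such $t$. If there are more than $k+2$ junctions, then $G$ has $k+1$ disjoint obstructions and we return $\emptyset$.

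For consecutive junctions $s<t$, call $S=L(s+1,t-1)$ a *segment*. By construction, $G[S]\in\mathcal C$.

Put $d=12(k+1)+3$. Let $Z_1$ consist of $Z_0$ and all $p_i$ with $i$ within $d$ of a junction. A *cut* of $S$ is a subset of $S\setminus Z_1$ that separates $p_s$ from $p_t$ in $G[S\cup\{p_s,p_t\}]$. For every segment with a cut of weight at most $k$, compute a minimum-weight cut $C_S$. Let $Z$ be the union of $Z_1$ and these cuts. It has the required size.

After removing a cut, all remaining vertices of $L(s+1,s+d-1)$ lie in the component of $p_s$, because they are dominated by $p_s,\dots,p_{s+d}\in Z_1$. The symmetric statement holds for $p_t$. Each vertex of an inclusion-minimal cut has neighbours in both components. So minimal cuts lie in $L(s+d-1,t-d+1)$.

*The exchange.* Let $X$ be a minimum-weight solution with $w(X)\le k$ that avoids $Z_1$. By (b), $X$ contains a minimal cut $X_S$ of some segment $S=L(s+1,t-1)$. The set $X'=(X\setminus X_S)\cup C_S$ meets $Z$ and is no heavier than $X$. It suffices to show that it is a solution.

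By the choice of $d$, there are blocks of twelve layers
$$L(\alpha,\alpha+11)\subseteq L(s+2,s+d-2),\qquad L(\beta-11,\beta)\subseteq L(t-d+2,t-2)$$
that avoid $X$. Put $B=L(\alpha,\beta)$.

Suppose $G-X'$ contains an obstruction $O$. Then $O$ contains a vertex $v\in X_S$. Also $O\not\subseteq B$, since $G[B]\in\mathcal C$.

*Case 1: $O$ avoids some $L_i$ with $\alpha\le i\le\alpha+10$ and some $L_j$ with $\beta-10\le j\le\beta$.* By (1), $O\cap L(i+1,j-1)$ is a module of $O$. As $O$ is prime, this module is $\{v\}$. Replacing $v$ by $p_{i+1}$ gives a copy of $O$ in $G-X$, a contradiction.

*Case 2: otherwise.* By symmetry, $O$ meets all of $L_\alpha,\dots,L_{\alpha+10}$, so it has an independent set of size six. Holes, fans and daggers have no clique of size five. Hence $O$ is a hole, fan or dagger, and not a complement of one.

Call $q_1,\dots,q_m$ the *inner* vertices of a fan or dagger. For a hole, regard the whole cycle as the spine and all its vertices as inner. At most five vertices of $O$ are not inner, so six of the eleven layers contain inner vertices. Thus two inner vertices are at least five layers apart, and there is an inner vertex $z\in L(\alpha+5,\alpha+10)$.

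By (1), all centres lie in $A$. Conversely, a vertex of $O\cap A$ has at least eleven neighbours in $O$, so it is a centre. Hence the spine avoids $A$. Its ends, if it has ends, lie outside $B$, because each misses a centre.

Let $Q$ be the maximal subpath of the spine that contains $z$ and lies in $B$. It is an induced path, and by (1) its ends lie in $L_\alpha\cup L_\beta$. Since $Q$ avoids $C_S$, both ends lie in the same layer $L_\gamma$, which is at least five layers from $z$.

Remove $z$ and its two neighbours from $Q$, and add $p_{\gamma-1},p_\gamma,p_{\gamma+1}$. The resulting set is connected, and the added vertices miss the removed ones. Take a shortest path in this set between the two vertices at distance two from $z$ along $Q$. With the three removed vertices, it forms a hole on at least six vertices in $G[S]$. This contradicts $G[S]\in\mathcal C$. ∎

**Lemma 4.** If $G$ has an AT, a branching set of size $O(k^2)$ can be found in polynomial time.

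*Proof.* Let $O$ be a smallest induced subgraph containing an AT. It is a dagger or a hole, and we label it as follows.

- A dagger has spine $p_{-1}p_0\dots p_{\ell+1}$, tip $s$, and centres $c_1,c_2$, possibly equal. Here $c_1$ misses $p_{\ell+1}$ and $c_2$ misses $p_{-1}$.
- A hole is $s,c_1,p_{-1},\dots,p_{\ell+1},c_2$ in cyclic order.

In both cases $|O|\ge\ell+5$. Let $P=p_0\dots p_\ell$, let $M$ be the component of $G-N[s]$ containing $P$, and put
$$Z_0=\{s,c_1,c_2,p_{-1},p_0,p_\ell,p_{\ell+1}\}.$$
Together with any $p_0$–$p_\ell$ path of $G[M]$, the set $Z_0$ induces a graph with the AT $\{s,p_{-1},p_{\ell+1}\}$. So $P$ is a geodesic of $G[M]$, and condition (b) of Lemma 3 holds. This also shows how to find $O$: try all choices of $Z_0$, add a shortest path, and keep the smallest result that contains an AT.

Suppose (a) fails. Then some $x\notin M$ splits an edge $uu'$ of $G[M]$ incident with a vertex $p_i$, where $5\le i\le\ell-5$. Say $x$ is adjacent to $u$. Necessarily $x\in N(s)$. Neither $u$ nor $u'$ is adjacent to any $p_j$ with $|j-i|\ge3$.

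If $x$ misses both $p_{i-3}$ and $p_{i+3}$, then $\{s,p_{i-3},p_{i+3}\}$ is an AT of the subgraph on $s,x,u,p_{i-3},\dots,p_{i+3}$. This is impossible, so by symmetry $x$ is adjacent to $p_{i-3}$.

If $O$ is a dagger, then $\{s,p_{-1},u'\}$ is an AT, as shown by the walks
$$p_{-1}\dots p_iu',\qquad s\,x\,p_{i-3}\dots p_{-1},\qquad s\,c_2\,p_i\,u'.$$
They use at most $i+6$ vertices. If $O$ is a hole, then $\{s,p_{i-3},u'\}$ is an AT, as shown by
$$p_{i-3}\dots p_iu',\qquad s\,x\,p_{i-3},\qquad s\,c_2\,p_{\ell+1}\dots p_i\,u'.$$
They use at most $\ell-i+9$ vertices. (The last step is omitted if $u'=p_i$.) Both counts are less than $|O|$, a contradiction. So Lemma 3 applies. ∎

## 4. Signed graphs

Let $H$ be a vertex-weighted graph with edge signs $\varepsilon(uv)\in\{\pm1\}$. A labelling $f:V(H)\to\{\pm1\}$ is *consistent* if $f(u)f(v)=\varepsilon(uv)$ for every edge. One exists exactly when every cycle has positive sign product [11]. It suffices to check chordless cycles.

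Let $U\subseteq V(H)$ and $h:U\to\{\pm1\}$. For $U'\subseteq U$, call a set $X$ *feasible for $U'$* if $H-X$ has a consistent labelling equal to $h$ on $U'\setminus X$. Let $\lambda(U')$ be the minimum of $k+1$ and the least weight of a feasible set.

The next lemma says that few boundary conditions determine $\lambda$. It is in the spirit of the cut-covering arguments of [15].

**Lemma 5.** In time $2^{O(k)}n^{O(1)}$ one can compute $\lambda(U)$, an optimal feasible set if $\lambda(U)\le k$, and a set $U'\subseteq U$ of size $O(k^2)$ with $\lambda(U')=\lambda(U)$.

*Proof.* Add a root of weight $k+1$, joined to each $u\in U$ by an edge of sign $h(u)$. Subdivide every positive edge with a vertex of weight $k+1$. Replace every vertex $v$ by $\min(w(v),k+1)$ nonadjacent twins. The first two tasks become an instance of Odd Cycle Transversal, which is solvable in the stated time [18].

Now discard elements of $U$ as long as $\lambda$ does not change. It remains to bound the size of a nonempty $U$ for which every proper subset has smaller $\lambda$.

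Take $u\in U$ and add it to an optimal feasible set for $U\setminus\{u\}$. This gives a set $C$ with $|C|\le k+1$ and a consistent labelling $g$ of $H-C$ equal to $h$ on $U\setminus C$. Add to $H-C$, for each $c\in C$ and $\sigma=\pm1$, a *terminal* $t_{c,\sigma}$ of weight $k+1$. Join it to the neighbours $z\notin C$ of $c$ with $g(z)\varepsilon(cz)=\sigma$.

In this network, let $R$ be a minimum-weight set meeting all paths from terminals to $U\setminus C$. Then $w(R)\le2(k+1)^2$. By Menger's theorem there are $w(R)$ such paths, with each vertex $z$ on at most $w(z)$ of them. We may assume each path contains only one terminal. Every path meets $R$ exactly once, and every $r\in R$ lies on exactly $w(r)$ paths.

Let $U'$ consist of $U\cap C$ and the last vertices of these paths. We show $\lambda(U')=\lambda(U)$, which forces $U'=U$ and proves the bound.

Let $X$ be feasible for $U'$, with labelling $f$ and $w(X)\le k$. Let $F$ be the set of vertices of $H-C-R$ that cannot be reached from a terminal by a path avoiding $R$. Then $U\setminus C\subseteq R\cup F$. Let $R_1$ be the set of non-terminals $r\in R\setminus X$ with $f(r)\ne g(r)$.

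The product $fg$ is constant on each component of $H-C-X$, and it equals $1$ on $U'\setminus(C\cup X)$. So each of our paths through $R_1$ meets $X$ after passing $R$, and hence in $F$. Therefore $w(R_1)\le w(X\cap F)$, and $X'=(X\setminus F)\cup R_1$ is no heavier than $X$.

Label $H-X'$ by $g$ on $F$ and by $f$ elsewhere. Since $f=g$ on the non-terminals of $R\setminus X'$, this labelling equals $h$ on $U\setminus X'$. For the same reason, consistency needs checking only on edges $cz$ with $c\in C\setminus X$ and $z\in F$.

For such an edge, put $\sigma=g(z)\varepsilon(cz)$. As $z\in F$, we have $t_{c,\sigma}\in R$. So $k+1$ of our paths start at $t_{c,\sigma}$, and one of them avoids $X$. Its second vertex $z'$ satisfies $f(z')=g(z')$. Hence $f(c)=g(z')\varepsilon(cz')=\sigma$, as required. Thus $X'$ is feasible for $U$. ∎

## 5. Cells and a signed model

Call $G$ *tame* if $\overline G$ is AT-free and every induced subgraph on at most $n_0$ vertices is a comparability graph. Induced subgraphs of tame graphs are tame.

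By (F4), a minimal non-comparability subgraph of a tame graph is an odd hole or a fan. If its independence number is $a$, it has at most $2a+2$ vertices. An antipath has independence number at most two. Hence:

**(A)** In a tame graph, a minimal non-comparability subgraph covered by $q$ antipaths has at most $4q+2$ vertices. In particular, a union of at most $100$ antipaths induces a comparability graph.

Note also that, inside a co-connected set, a union of $q$ antipaths extends to a co-connected union of at most $2q$ antipaths.

For the rest of this section, $G$ is tame and co-connected.

Let $K$ be a nonempty clique, and let $W$ be a co-component of the subgraph induced by the common neighbours of $K$. Every vertex outside $W$ with a non-neighbour in $W$ misses some vertex of $K$. Call it *private* for $c\in K$ if $c$ is the only such vertex. We call $(W,K)$ a *cell* if every $c\in K$ has a private vertex.

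When $|K|=1$, a private vertex exists because $G$ is co-connected. If some $c$ has no private vertex, then $W$ remains a co-component after dropping $c$ from $K$. So $K$ can always be shrunk to give a cell. Viewed in $\overline G$, cells are variants of the components and intervals of [2].

**Lemma 6.** In a cell, $|K|\le2$. If $|K|=2$, no vertex with a neighbour in $W$ misses both vertices of $K$.

*Proof.* Let $x_i$ be private for $c_i\in K$. Three vertices $c_1,c_2,c_3$ would form an AT of $\overline G$: join $c_i$ to $c_j$ through $x_i$, $W$ and $x_j$.

Suppose $x$ misses $c_1$ and $c_2$ and has a neighbour $u\in W$. Then $\{c_1,c_2,u\}$ is an AT of $\overline G$: use the path $c_1xc_2$, and join $c_i$ to $u$ through $x_i$ and $W$. ∎

Write $K=\{c_1\}$ or $K=\{c_1,c_2\}$. Suppose $x\notin W$ splits an edge $uv$ of $G[W]$ and is adjacent to $u$. Then $x$ misses exactly one vertex of $K$. We say that $x$ *witnesses the demand*
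$$u\to v\ \text{ if $x$ misses }c_1,\qquad v\to u\ \text{ if $x$ misses }c_2.$$

The cell is *bad* if no proper orientation of $G[W]$ satisfies all demands. Swapping $c_1$ and $c_2$ reverses all demands and does not affect badness. There are polynomially many cells. Testing badness amounts to solving a linear system over $\mathbb F_2$.

**Lemma 7.** Let $(W,K)$ be a cell of $G$ and $(W',K')$ a cell of $G[W]$. Then $(W',K'')$ is a cell of $G$ for some $K''\supseteq K'$. If $(W',K')$ is bad, so is $(W',K'')$.

*Proof.* The set $W'$ is a co-component of the common neighbourhood of the clique $K\cup K'$. Shrink this clique to obtain $K''$. Every $c\in K'$ is retained, because its private vertex in $W$ is complete to $K$. With matching names, the demands of $(W',K')$ are demands of $(W',K'')$. ∎

**Lemma 8.** If $G$ has no bad cell, then $G$ has no fan, and $G[N[R]]$ is a comparability graph whenever $|R|\le12$.

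*Proof.* In a proper orientation, sources and sinks alternate along an induced path. A fan would give a bad cell as follows.

- *One centre $c$.* Take the cell with $K=\{c\}$ containing $q_1,\dots,q_m$. The witnesses $q_0$ and $q_{m+1}$ make both $q_1$ and $q_m$ sources, but $m$ is even.
- *Two nonadjacent centres $c,c'$, with $c$ adjacent to $q_0$.* Take the cell with $K=\{c\}$ containing $q_0,\dots,q_m$. The witnesses $c'$ and $q_{m+1}$ give the same conflict.
- *Two adjacent centres.* Let $K$ consist of both; then $q_0$ and $q_{m+1}$ are private. They make one of $q_1,q_m$ a source and the other a sink, but $m$ is odd.

So if $G[N[R]]$ is not a comparability graph, it has an odd hole. Let $O$ be a shortest one. As $|O|>500$, some $a\in R\setminus O$ has at least six neighbours on $O$. They form a co-connected set, so they lie in one cell $(W,\{a\})$. This cell is not bad, so $a$ is not complete to $O$.

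Consider a maximal subpath of $O$ inside $N(a)$ with at least one edge. The two adjoining vertices of $O$ demand that both its ends be sources. Hence it has even length.

The other edges of $O$ form subpaths of length at least two that meet $N(a)$ exactly in their ends. Each of these forms with $a$ an induced cycle in $N[R]$ shorter than $O$, so it also has even length. Thus $O$ is even, a contradiction. ∎

For the next two lemmas, assume that $G$ has no bad cell. Let $E^*$ be a colour class with span $M$, and put $H=(M,E^*)$. The graph $H$ is connected, and vertices in the same part are nonadjacent twins in $H$.

A *link* for distinct edges $va,vb\in E^*$ is a set $Y$ such that the two edges lie in one colour class of $G[Y]$, and $Y\subseteq N[R]$ for some $R$ with $|R|\le4$.

The pair $va,vb$ is *thin* if $ab\in E(G)$, the vertices $v,a$ lie in different co-components of $G[N(b)]$, and the vertices $v,b$ lie in different co-components of $G[N(a)]$. If $a$ and $b$ are adjacent and lie in the same part, the pair is thin, because that part is a module not containing $v$.

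**Lemma 9.** Every pair $va,vb\in E^*$ has a link. A thin pair has a link that is a union of at most nine antipaths.

*Proof.* If $a$ misses $b$, take $\{v,a,b\}$. Otherwise let $M_1$ be the span of the class of $va$ in $G[N(b)]$. It is a module of $G[N(b)]$. It is not a module of $G$, since the smallest module containing $v,a$ is $M$, which contains $b$. So $M_1$ is split by some vertex $r_1$ that misses $b$. Define $M_2$ and $r_2$ symmetrically, and put
$$Y=M_1\cup M_2\cup\{r_1,r_2\}\subseteq N[\{a,b,r_1,r_2\}].$$
A module of $G[Y]$ containing $v$ and $a$ must contain, in turn, $M_1$, $r_1$, $b$, $M_2$ and $r_2$. So the class of $va$ in $G[Y]$ spans $Y$. The same holds for $vb$, and the two classes coincide by (F2).

For a thin pair, $M_1$ is the union of the co-components of $v$ and $a$ in $G[N(b)]$. Choose a neighbour and a non-neighbour of $r_1$ in $M_1$. Join each to $v$ or $a$ by an antipath within its co-component. Replace $M_1$ by the union of $\{v,a\}$ and these two antipaths, and treat $M_2$ likewise. The same argument applies. ∎

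**Lemma 10.** One can compute in polynomial time values $\tau(v,a)\in\{\pm1\}$, for all ordered pairs $(v,a)$ with $va\in E^*$, such that:

(i) in every proper orientation of every link for $va,vb$, these edges are alike at $v$ exactly when $\tau(v,a)=\tau(v,b)$;

(ii) $\tau(v,a)=\tau(v,b)$ whenever $ab\notin E^*$;

(iii) every triangle of $H$ has exactly one vertex at which its two $\tau$-values differ.

Give $H$ the signs $\varepsilon(uv)=-\tau(u,v)\tau(v,u)$. Then for every $Y\subseteq M$:

(iv) if $G[Y]$ has no odd hole, then $H[Y]$ has a consistent labelling;

(v) every consistent labelling $f$ of $H[Y]$ defines a transitive orientation of $H[Y]$, in which $u\to v$ exactly when $f(u)=\tau(u,v)$.

*Proof.* By Lemma 8, the union of any three links has a transitive orientation. Together with (F1), this shows that being alike at $v$ depends neither on the link nor on its orientation. For three edges at $v$, one orientation decides all three pairs. So being alike is an equivalence relation with at most two classes. Label the classes by $\pm1$ to obtain (i).

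For (iii), orient transitively the union of links for the three corners of the triangle. Statement (ii) is immediate if $a$ misses $b$. Otherwise $a$ and $b$ lie in one part, and we apply (F3) to the intersection of that part with a link.

By (ii) and (iii), triangles are positive, and longer chordless cycles of $H$ are positive exactly when they are even. A hole of $H$ contains no twins, so it is a hole of $G$. This gives (iv).

In (v), consistency ensures that each edge gets exactly one direction. If $a\to v\to b$, then $ab\in E^*$ by (ii), and $a\to b$ by (iii). ∎

## 6. A smallest bad cell

In this section $G$ is prime and tame and has a bad cell. Choose one, $(W,K)$, with $|W|$ minimum. By Lemma 7, $G[W]$ has no bad cell.

Properness and demands constrain each colour class separately. So some colour class $E^*$ of $G[W]$ has no proper orientation satisfying its demands. Apply Lemmas 9 and 10 **to the graph $G[W]$** and this class, obtaining $M$, $H$, $\tau$ and $\varepsilon$.

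From now on we consider only demands on edges of $E^*$. The *vertices* of a demand $u\to v$ are $u$, $v$ and its witness, and its *tail* is $u$. A labelling $f$ *meets* the demand if $f(u)=\tau(u,v)$. By the choice of $E^*$,
$$\text{no consistent labelling of $H$ meets all demands.}\tag{2}$$

### 6.1 Solutions respect the demands

The set $M$ is a module of $G[W]$, and $H$ is connected. So the vertices that split $M$ are exactly the witnesses. There is at least one, because $G$ is prime.

For each $c_i\in K$ that is missed by a witness, fix such a witness $x_i$ and a non-neighbour $y_i\in M$ of $x_i$. Let $Z_0$ consist of $K$ and these vertices, so $|Z_0|\le6$. Call $J\subseteq V(G)$ *anchored* if $Z_0\subseteq J$ and $J\cap M$ lies in one co-component of $G[J\cap W]$.

**Lemma 11.** Let $J$ be anchored and $G[J]$ a comparability graph. Then $G[J]$ has a transitive orientation such that, for each witness $x\in J$ and each neighbour $u\in J\cap M$ of $x$,
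$$u\to x\ \text{ if $x$ misses }c_1,\qquad x\to u\ \text{ if $x$ misses }c_2.$$
This orientation satisfies every demand whose vertices lie in $J$.

*Proof.* In any transitive orientation, all edges between $c_i$ and $J\cap M$ are alike at $c_i$. We want them to enter $c_1$ if $x_1$ exists, and to leave $c_2$ if $x_2$ exists. If only one of $x_1,x_2$ exists, reverse the orientation if necessary.

If both exist, arrange that $c_2\to c_1$. The antipath $c_1,x_1,y_1$ lies in $N(c_2)$, so $c_2\to y_1$. Symmetrically, $y_2\to c_1$. This is what we wanted.

The displayed directions now follow from the induced path $c_iux$. If $x$ splits $uv$, the induced path $xuv$ then gives the demanded direction of $uv$. ∎

**Lemma 12.** If a witness $x$ splits both of the edges $va,vb\in E^*$, then $\tau(v,a)=\tau(v,b)$.

*Proof.* By Lemma 10(ii), we may assume $ab\in E^*$. Among $v,a,b$, the vertex $x$ is adjacent either to $v$ alone or to exactly $a$ and $b$.

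Suppose first that the pair is thin. Let $c\in K$ be missed by $x$. Take a link made of at most nine antipaths. Add $x$, $c$, and an antipath from $a$ to $b$ in $W$. By (A), the resulting set has a transitive orientation.

- If $x$ is adjacent to $v$, then $va$ and $vb$ are both alike with $vx$ at $v$.
- Otherwise $av,ax,ac$ are alike at $a$, the edges $bv,bx,bc$ are alike at $b$, and $ca,cb$ are alike at $c$.

In either case $va$ and $vb$ are alike at $v$, and Lemma 10(i) applies.

Now suppose the pair is not thin. By symmetry, $v$ and $a$ lie in one co-component $W'$ of $G[N(b)\cap W]$. By Lemma 7, $(W',K'')$ is a cell of $G$ for some $K''$ containing $b$. Name $b$ as the first vertex of $K''$. Since $|W'|<|W|$, some proper orientation $\omega$ of $G[W']$ satisfies all demands of this cell.

In this cell, $x$ demands $v\to a$. Indeed, either $x$ is adjacent to $v$ and misses $b$, or it is adjacent to $a$ and misses the second vertex of $K''$.

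Take $M_1,r_1,r_2$ from the proof of Lemma 9. Here $M_1\subseteq W'$, because $W'$ is a module of $G[N(b)\cap W]$. By Lemma 8, the set $W\cap N[\{a,b,r_1,r_2\}]$ has a transitive orientation $\theta$. We may assume that all edges from $W'$ to $b$ enter $b$.

The vertex $r_1$ splits some edge $uu'$ in the class of $va$ in $G[W']$. Say it is adjacent to $u$. Since $r_1$ misses $b$, the orientation $\theta$ has $u\to r_1$, and hence $u\to u'$. This is also the demand of $r_1$ in $(W',K'')$. So $\theta$ and $\omega$ coincide on the class of $va$. Thus $\theta$ has $v\to a$ and $v\to b$, and Lemma 10(i) applies. ∎

**Lemma 13.** Let $J$ be anchored and $G[J]$ a comparability graph. Then $H[J\cap M]$ has a consistent labelling that meets all demands whose vertices lie in $J$.

*Proof.* Let $\theta$ be the orientation from Lemma 11. Let $Q$ be a component of $H[J\cap M]$. By Lemma 10, $Q$ has a consistent labelling $f$, which defines a partial order $\prec$. We may replace $f$ by $-f$, so it suffices to show that $f$ meets all or none of the relevant demands on $Q$. Suppose it meets a demand $\delta$ and fails a demand $\delta'$.

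Suppose $x$ witnesses a demand on an edge $p\prec q$, and let $p'\prec p$. Then $\tau(p,p')\ne\tau(p,q)$, so by Lemma 12, $x$ does not split $pp'$. Hence $x$ witnesses a demand on $p'q$, which is met exactly when the original one is. In the same way we may move $q$ upwards.

We may therefore assume that the edges $e,e'$ of $\delta,\delta'$ lie in the bipartite subgraph $B$ of $Q$ induced by the minimal and maximal elements. The graph $B$ is connected. Indeed, the minimal elements below a vertex and the maximal elements above it (allowing equality) induce a complete bipartite graph, and these graphs intersect for comparable vertices.

The orientation $\theta$ agrees with $\prec$ on $e$ but not on $e'$. In particular $e\ne e'$. Extend a shortest path of $B$ between the vertex sets of $e$ and $e'$ to a path $z_0\dots z_t$ with first edge $e$ and last edge $e'$. The order $\prec$ alternates along this path. Consequently, *no orientation satisfying both $\delta$ and $\delta'$ alternates along it*.

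Since $\theta$ is proper, some $z_{i-1}z_{i+1}$ is an edge of $G$. Any such edge lies outside $E^*$, so its ends lie in one part and are twins in $H$. If $t\ge5$, then $i\ge3$ or $i\le t-3$. The edge $z_{i-2}z_{i+1}$ or $z_{i-1}z_{i+2}$, respectively, then gives a shorter connection between $e$ and $e'$. Hence $t\le4$.

For each of the at most three indices $i$ with $z_{i-1}z_{i+1}\in E(G)$, the two path edges at $z_i$ form a thin pair. Take a link of at most nine antipaths for each such pair. Add $z_0,\dots,z_t$, the two witnesses and $Z_0$. This gives a union of at most $40$ antipaths, which extends to an anchored union $J'$ of at most $80$ antipaths.

By (A) and Lemma 11, $G[J']$ has a transitive orientation satisfying $\delta$ and $\delta'$. By Lemma 10(i) and (ii), it alternates along $z_0\dots z_t$. This is a contradiction. ∎

We record two consequences.

**Short conflicts.** A *short conflict* is a set $Y\subseteq M$ of size $O(k)$, together with at most two demands with tails in $Y$, such that no consistent labelling of $H[Y]$ meets them.

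Given a short conflict, extend $Y$ and the vertices of the demands to an anchored union of $O(k)$ antipaths. By Lemma 13, it does not induce a comparability graph. Greedy deletion finds a minimal non-comparability subgraph in it, which has $O(k)$ vertices by (A). Its vertex set is a branching set both for comparability graphs and for permutation graphs.

**Distances.** In any induced subgraph of $G[M]$, a geodesic between vertices of different parts uses only edges of $E^*$, since an edge inside a part would create a chord. Distinct vertices of one part are at distance two in $H$.

So two vertices at distance at least three in $H$ are nonadjacent in $G$ and have no common neighbour in $M$. Every subset of $M$ containing such a pair is co-connected.

Put $\rho=3(k+1)$. A geodesic of length $\rho$ contains $k+2$ vertices at pairwise distance at least three. Hence:
$$\text{if $Y\subseteq M$ contains a geodesic of $H$ of length $\rho$ and $|X|\le k$, then $Y\setminus X$ is nonempty and co-connected.}\tag{3}$$
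In particular, if $H$ has such a geodesic, then $V(G)\setminus X$ is anchored whenever $|X|\le k$ and $X\cap Z_0=\emptyset$.

### 6.2 Branching sets

**Lemma 14.** For the class of comparability graphs, a branching set of size $O(k^3)$ can be found in time $2^{O(k)}n^{O(1)}$.

*Proof.* The *depth* of $z\in M$ is its distance in $H$ to the nearest tail. For each $z$ of depth at most $\rho+1$, fix a demand $\delta_z$ with a nearest tail and a geodesic $Q_z$ from $z$ to that tail. Let $h(z)$ be the label of $z$ in the unique consistent labelling of $Q_z$ that meets $\delta_z$.

If $h$ is inconsistent on an edge $zz'$, then $Q_z\cup Q_{z'}$ with $\delta_z,\delta_{z'}$ is a short conflict. If $h$ fails a demand $\delta$ with tail $z$, then $\{z\}$ with $\delta,\delta_z$ is a short conflict. In either case we are done. So assume that $h$ is consistent and meets all demands.

*The set $Z$.* Let $D$ be the set of vertices of depth at least $\rho+1$, and $U$ the set of those of depth exactly $\rho+1$. Apply Lemma 5 to $H[D]$, $U$ and $h$, obtaining $U'$.

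If $C\subseteq D$ is feasible for $U$, its labelling combines with $h$ to give a consistent labelling of $H-C$ that meets all demands. By (2), the empty set is therefore not feasible. In particular $D\ne\emptyset$, so $H$ has a geodesic of length $\rho$.

Let $Z$ consist of:

- the set $Z_0$;
- the vertices of $Q_z$ and $\delta_z$ for all $z\in U'$;
- an optimal feasible set $C$ for $U$, if $\lambda(U)\le k$.

Then $|Z|=O(k^3)$.

Let $X$ be a minimum-weight solution with $w(X)\le k$ that avoids $Z$. By Lemma 13, $H-X$ has a consistent labelling that meets every demand avoiding $X$. For $z\in U'$, both $Q_z$ and $\delta_z$ avoid $X$, so this labelling gives $z$ the label $h(z)$. Thus $X\cap D$ is feasible for $U'$.

It follows that $\lambda(U)=\lambda(U')\le w(X\cap D)\le k$, so $C$ exists. The set
$$X'=(X\setminus D)\cup C$$
is no heavier than $X$, and it meets $Z$ because $C\neq\emptyset$. It remains to orient $G-X'$ properly.

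*The orientation.* For $v\in D$, let $B_v$ be the ball of radius $\rho$ around $v$ in $H$. It is connected and contains no tail, so no vertex outside $M$ splits it. It contains a geodesic of length $\rho$. It also contains the part of $v$, which is therefore a module of $G$ and equals $\{v\}$. So all edges of $G[M]$ at $v$ belong to $E^*$.

Let $\theta$ be the orientation of $G-X$ from Lemma 11. Suppose $a\notin M\cup X$ is adjacent to some $v\in X\cap D$. Then $a$ is complete to $B_v$. By (3), all edges between $a$ and $M\setminus X$ are alike at $a$. Extend $\theta$ by making $av$ alike with them.

In $G-X'$, orient the edges of $E^*$ by the labelling of $H-C$, and all other edges by the extended $\theta$. Consider an induced path $pqr$.

1. *Both edges lie in $E^*$.* They are alike at $q$ by Lemma 10(ii).

2. *Exactly one edge, say $qp$, lies in $E^*$.* Then $r\notin W$, since otherwise the two edges would be in one colour class of $G[W]$. So $r$ witnesses a demand on $qp$, which our orientation satisfies. The vertex $q$ has depth at most one, so $q,r\notin X$. By Lemma 11, both edges leave $q$ if $r$ misses $c_1$, and both enter $q$ if $r$ misses $c_2$.

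3. *Neither edge lies in $E^*$.* If the path avoids $X$, we use the properness of $\theta$. Otherwise it contains some $v\in X\cap D$. If $v$ is its only vertex in $M$, replace $v$ by a vertex of $B_v\setminus X$. This gives an induced path of $G-X$ with the same directions. If the path has a second vertex in $M$, then $v$ is an end, $q\notin M$, and $p,r\in M$. The two edges are then alike at $q$ by the definition of the extension.

The orientation is proper, so $X'$ is a solution by (F1). ∎

**Lemma 15.** Suppose in addition that $G$ is AT-free and contains no small obstruction for permutation graphs. Then, for the class of permutation graphs, a branching set of size $O(k^2)$ can be found in polynomial time.

*Proof.* The graph $G$ has no odd hole, so $H$ has a consistent labelling $g$. By (2), applied to $g$ and $-g$, the labelling $g$ meets some demand $\delta$ and fails some demand $\delta'$. Choose such a pair whose tails are as close as possible in $H$. Let $P=p_0\dots p_\ell$ be a geodesic of $H$ between the tails.

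The only consistent labellings of a connected subgraph of $H$ are $g$ and $-g$, and neither meets both $\delta$ and $\delta'$. So if $\ell<\rho$, we have a short conflict.

Otherwise $P$ is also a geodesic of $G[M]$. We apply Lemma 3 to $M$ and $P$, with $Z_0$ enlarged by the vertices of $\delta$ and $\delta'$.

For condition (b), let $X$ be a solution of weight at most $k$ that avoids the enlarged $Z_0$. By Lemma 13, $H-X$ has a consistent labelling meeting both demands. So $p_0$ and $p_\ell$ are disconnected in $H-X$. They lie in different parts, so they are also disconnected in $G[M]-X$.

Suppose (a) fails. Then some vertex outside $M$ splits an edge $p_iu$ of $G[M]$ with $5\le i\le\ell-5$. The vertices $p_i$ and $u$ are at distance at most two in $H$. Hence some demand has its tail within distance two of $p_i$. That tail is at distance less than $\ell$ from both $p_0$ and $p_\ell$. Pairing this demand with $\delta$ or $\delta'$ contradicts our choice. ∎

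## 7. Proof of Theorem 1

Cocomparability graphs reduce to comparability graphs by complementation. For the other three classes we use the following recursion. To *branch on $Z$* means to solve $(G-z,\,k-w(z))$ for every $z\in Z$ with $w(z)\le k$, and to return the best resulting solution, if there is one.

**Step 1.** If $G\in\mathcal C$, return $\emptyset$. If $G$ contains a small obstruction, branch on its vertex set.

**Step 2.** Suppose $G$ has a module $Y$ with $1<|Y|<n$. Solve $(G[Y],k)$, and report failure if that call fails. Otherwise let $o$ be its optimum. Contract $Y$ to one vertex of weight $w(Y)-o\ge1$, and solve the resulting instance with budget $k-o$.

This is correct by closure under substitution. An optimal solution either deletes all of $Y$, or deletes an optimal solution of $G[Y]$ from it. These two options correspond to deleting and keeping the contracted vertex.

**Step 3.** Now $G$ is prime, hence connected and co-connected, and it has no small obstruction.

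- *AT-free graphs.* Branch using Lemma 4.

- *Permutation graphs.* The class is closed under complementation. If $G$ or $\overline G$ has an AT, branch using Lemma 4 for that graph. Otherwise both graphs are tame, and we may assume that $G$ is not a comparability graph. It has no odd hole, so it contains a fan. By Lemma 8 it has a bad cell. Branch using Lemma 15.

- *Comparability graphs.* If $\overline G$ has an AT, branch using Lemma 4 for $\overline G$ and the class of cocomparability graphs. Otherwise $G$ is tame. If it has a bad cell, branch using Lemma 14. If it has none, apply Lemma 10. Since $G$ is prime, all its edges form one colour class, so $H=G$. By Lemma 10(iv) and (v), a set $X$ is a solution exactly when $H-X$ has a consistent labelling. Lemma 5 with $U=\emptyset$ solves this problem.

**Running time.** Let $b=O(k^3)$ bound the sizes of all branching sets. Every branch lowers the budget by at least one. Step 2 creates instances of orders $n_1,n_2\ge2$ with $(n_1-1)+(n_2-1)=n-1$. By induction, the recursion tree has at most $\max(1,n-1)\,b^k$ leaves. Its depth is at most $n$, and each node takes time $2^{O(k)}n^{O(1)}$. The total is $2^{O(k\log k)}n^{O(1)}$. ∎
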